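# Posterior Consistency for a Planar Elliptic Inverse Problem through Stability without Smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Posterior consistency for a nonlinear inverse problem is usually deduced from a stability estimate, and it inherits the smoothness which that estimate requires. For the recovery of the diffusion coefficient from one solution of an elliptic equation in divergence form, this has excluded the discontinuous media used in subsurface modelling.

We remove the smoothness requirement in the plane. For every bounded source, of any sign, the pressure determines a bounded measurable coefficient wherever the pressure gradient does not vanish. For positive or piecewise Hölder sources, the flux is Hölder stable in a weak norm, uniformly over all measurable coefficients with given bounds. Any positive amount of $L^1$-regularity then gives Hölder stability of the coefficient with respect to $L^2$-data.

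As a consequence, we obtain posterior consistency with algebraic rates for priors with discontinuous samples, including the Bayesian level set method.

## 1. Introduction

The permeability of an aquifer is inferred from measurements of the pressure. In the steady state the two are related by
$$
-\nabla\cdot(a\nabla p)=f\quad\text{in }D,\qquad p=0\quad\text{on }\partial D. \tag{1}
$$
Aquifers are often thin compared with their extent, so the planar model is the usual one. They also consist of different rocks, so $a$ jumps across interfaces whose position is unknown. Bayesian methods describe such media by geometric priors [18] or by thresholded Gaussian fields [19].

Such a method is justified if the posterior concentrates around the coefficient that generated the data. Vollmer [27] proved this for (1) by splitting the problem in two. A regression theorem shows that the pressure is recovered, and a deterministic stability estimate transfers the conclusion to the coefficient. Later work has improved the rates and admitted Gaussian and Laplace priors [2, 16, 22, 28]. In all of these results the coefficient has at least one derivative.

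The obstacle is the stability estimate. As an equation for $a$, (1) is a transport equation with velocity $\nabla p$. For measurable $a$ this velocity has no regularity, and the method of characteristics is not available. To our knowledge, even uniqueness has been open in this class in dimension two.

In this article we prove uniqueness and Hölder stability in the plane for bounded measurable coefficients, and we deduce posterior consistency for discontinuous priors.

### Structure of this Article

Section 2 introduces the problem, reviews earlier work and states the main results. Section 3 proves the deterministic results. Section 4 proves posterior consistency, applies it to level set priors and gives an example of inconsistency. Section 5 discusses what remains open. The appendix states the standard tools that we use.

## 2. Preliminaries and Exposition of the Main Results

### 2.1. The Bayesian Approach to the Elliptic Inverse Problem

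Let $D\subset\mathbb R^2$ be a bounded, simply connected Lipschitz domain, let $f\in L^\infty(D)$, and let $0<\lambda\le\Lambda$. We equip
$$
\mathcal A=\{a\in L^\infty(D):\lambda\le a\le\Lambda\}
$$
with the $L^1$-metric. For $a\in\mathcal A$, let $p_a\in H^1_0(D)$ solve (1). It is Hölder continuous with an exponent $\gamma>0$ which is fixed in (A.1).

We consider two types of data:

- the *small noise limit* $y_n=p_a+n^{-1/2}\xi$, where $\xi$ is white noise on $L^2(D)$;
- the *large data limit* $y_n=(p_a(x_i)+\xi_i)_{i=1}^n$, where the $\xi_i$ are i.i.d. $\mathcal N(0,1)$ and every point of $D$ lies within $Cn^{-1/2}$ of some $x_i$.

The prior $\mu_0$ is a Borel probability measure on $\mathcal A$ which does not depend on $n$. The posterior is denoted by $\mu^{y_n}$.

**Definition.** The posterior is *consistent at $a^\dagger$ with rate $\epsilon_n$* if, for some $M$ and for data generated by $a^\dagger$,
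$$
\mu^{y_n}\big(\|a-a^\dagger\|_{L^1}\le M\epsilon_n\big)\to1\quad\text{in probability}.
$$
It is *consistent at $a^\dagger$* if this holds with every fixed positive number in place of $M\epsilon_n$.

### 2.2. Uniqueness and Stability

Richter [24] proved stability for $C^1$ coefficients by integrating along characteristics. Alessandrini [4] treated Lipschitz coefficients in the plane without a source, and Kohn and Lowe [21] introduced a variational approach.

The closest results are those of Bonito, Cohen, DeVore, Petrova and Welper [10]. For strictly positive $f$, they prove Hölder stability for $a\in H^s$ with certain $s>1/2$, and for coefficients which are constant on a known partition. They treat all measurable coefficients only in one dimension. A function which jumps across a curve does not belong to $H^{1/2}$. Bachmayr and Nguyen [7] study sources which change sign, under regularity assumptions on the coefficient.

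Our first result describes exactly what the pressure determines.

**Theorem 2.1.** *Let $f\in L^\infty(D)$ and $a,b\in\mathcal A$. Then $p_a=p_b$ if and only if $a=b$ almost everywhere on $\{\nabla p_a\neq0\}$. This set contains almost every point of $\{f\ne0\}$. In particular, if $f\neq0$ almost everywhere, then $a\mapsto p_a$ is injective on $\mathcal A$.*

The quantitative version needs a mild condition on the source.

**Assumption 1.** There are $\alpha>0$ and $C_f\ge1$ such that for every $\sigma\in(0,1)$ there is a measurable set $G_\sigma\subset D$ with the following properties.

1. $\int_{D\setminus G_\sigma}|f|\le C_f\sigma^\alpha$.
2. For each $x\in G_\sigma$, the disc $B_\sigma(x)$ lies in $D$, and there is $m\ge\sigma$ such that $f$ or $-f$ takes values in $[m,C_fm]$ almost everywhere on this disc.

Every bounded measurable $f\ge f_{\min}>0$ satisfies this assumption. So does every $f$ which is Hölder continuous on each part of a finite partition of $D$ into Lipschitz subdomains. In the latter case, remove from $D$ the points close to the boundaries of the parts and the points where $|f|$ is below a multiple of a suitable power of $\sigma$. Such a source may change sign and vanish on open sets.

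The difference of two fluxes is divergence free. Since $D$ is simply connected, it has a stream function:
$$
a\nabla p_a-b\nabla p_b=\nabla^\perp\psi,\qquad \nabla^\perp=(-\partial_2,\partial_1). \tag{2}
$$
The function $\psi$ is continuous on $\bar D$. Its oscillation $\operatorname{osc}_D\psi$ is the largest difference between the two discharges across any curve.

To measure regularity, we extend functions by zero outside $D$ and put
$$
[a]_s=\sup_{y\neq0}|y|^{-s}\|a(\cdot+y)-a\|_{L^1(\mathbb R^2)},\qquad 0<s\le1 .
$$
For $a\in\mathcal A$ this is finite if $a\in H^s(D)$. It is also finite if $a$ has bounded variation, or if $a$ is piecewise constant with interfaces of upper box dimension less than $2-s$.

**Theorem 2.2.** *Suppose that Assumption 1 holds.*

*(i) There are $C$ and $\beta_0\in(0,1]$ such that, for all $a,b\in\mathcal A$,*
$$
\operatorname{osc}_D\psi\le C\|\nabla p_a-\nabla p_b\|_{L^2}^{\beta_0}.
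$$

*(ii) For every $s\in(0,1]$ there are $C$ and $\beta>0$ such that, for all $a,b\in\mathcal A$ with $[a]_s,[b]_s<\infty$,*
$$
\|a\nabla p_a-b\nabla p_b\|_{L^2}+\int_D|f|\,|a-b|\le C\big(1+[a]_s+[b]_s\big)\,\|p_a-p_b\|_{L^2}^{\beta}.
$$

*The constants depend only on $D,\lambda,\Lambda,\|f\|_\infty,\alpha,C_f$ and, in (ii), on $s$.*

Some regularity is necessary in (ii), as Section 4.3 shows. The two theorems are counterparts, for one interior measurement, of the results of Astala and Päivärinta [6] and of Clop, Faraco and Ruiz [11] on the planar Calderón problem.

The idea of the proof is as follows. Suppose that the pressures agree but $\psi$ is not constant. Then the level lines of $\psi$ are streamlines. Consider thin caps around the points where these lines reach their extreme pressure. The flux which leaves the caps must be produced inside them, so they carry a fixed amount of the source, however thin they are. On the other hand, their Dirichlet energy is proportional to their thickness. Hence $\nabla p$ is very small on a set which carries a fixed amount of the source. We show that this is impossible.

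Stream functions were used to study rough planar transport equations by Alberti, Bianchini and Crippa [3] and by Bianchini and Gusev [9]. The step just described can be viewed as a quantitative proof, for our equation, of what they call the weak Sard property. We do not use their results.

### 2.3. Posterior Consistency through Stability

**Theorem 2.3.** *Suppose that Assumption 1 holds and that $|f|\ge f_{\min}>0$. Let $s\in(0,1]$ and let $\beta$ be as in Theorem 2.2. Statements (i) and (ii) hold in both limits.*

*(i) If $[a]_s\le R$ for $\mu_0$-almost every $a$ and some $R$, then the posterior is consistent at every $a^\dagger$ in the support of $\mu_0$.*

*(ii) Suppose that $[a^\dagger]_s<\infty$ and that, for some $\rho,\tau>0$, all small $\epsilon$ and all large $R$,*
$$
\mu_0\big(\|a-a^\dagger\|_{L^1}\le\epsilon\big)\ge e^{-C\epsilon^{-\rho}},\qquad \mu_0\big([a]_s>R\big)\le e^{-cR^\tau}.
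$$
*Then the posterior is consistent at $a^\dagger$ with rate $n^{-\kappa}$, provided that*
$$
\kappa=\frac{\beta\gamma}{2\gamma+\max\{\rho,2\}}-\frac{\rho}{\tau(2\gamma+\rho)}>0 .
$$
*For the priors in (i), the second term is omitted.*

*(iii) In the small noise limit, every prior on $\mathcal A$ is consistent at $\mu_0$-almost every $a^\dagger$. If $[a]_s<\infty$ almost surely, this holds with rate $n^{-\beta\gamma/(2\gamma+2)}$.*

Part (i) covers every prior on piecewise constant media whose total interface length is bounded. Section 4.2 treats level set priors. Consistent recovery of inclusions was previously obtained for a photoacoustic problem in [1], using star-shaped and smoothed level set parametrisations.

## 3. Stability for Bounded Measurable Coefficients

Throughout this section $p=p_a$. We write $\langle u\rangle_E$ for the mean of $u$ over $E$ and $\|\cdot\|_r$ for the $L^r$-norm. The exponents $2<q<q_0$ and $\vartheta\in(0,1)$ are fixed in the appendix.

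### 3.1. The Set Where the Gradient Is Small

Let $B_r\subset D$, and let $\phi_r\ge0$ be a smooth bump on $B_r$ with integral one and $|\nabla\phi_r|\le Cr^{-3}$. Testing (1) with it gives
$$
r\Big|\int f\phi_r\Big|\le C\langle|\nabla p|\rangle_{B_r}. \tag{3}
$$

**Lemma 3.1.** *For every $f\in L^\infty(D)$, we have $f=0$ almost everywhere on $\{\nabla p=0\}$.*

*Proof.* Let $x$ be a density point of $\{\nabla p=0\}$ and a Lebesgue point of $f$. Put $A(r)=\langle|\nabla p|^2\rangle_{B_r(x)}^{1/2}$. By the Cauchy–Schwarz inequality, $\langle|\nabla p|\rangle_{B_r(x)}=o(1)A(r)$ as $r\to0$. Hence (A.2) gives $A(r)\le\frac14A(2r)+Cr$ for small $r$, and iteration yields $A(r)=O(r)$. The right-hand side of (3) is therefore $o(r)$, so $f(x)=0$. ∎

For a quantitative statement we prove a reverse Hölder inequality in which the larger disc appears on the left. We approximate $p$ by a polynomial in quasiconformal coordinates, in the spirit of Bers [8]. The approximation error has exactly the size of the lower bound (3).

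**Lemma 3.2.** *Let $\sigma\le1$ and $B_\sigma(x)\subset D$. Suppose that $f$ or $-f$ takes values in $[m,C_fm]$ on this disc, where $m\ge\sigma$. Then for $r\le\sigma^3/32$,*
$$
\langle|\nabla p|^2\rangle_{B_{8r}(x)}^{1/2}\le C\langle|\nabla p|\rangle_{B_r(x)} .
$$

*Proof.* We take $x=0$ and identify $\mathbb R^2$ with $\mathbb C$.

*Step 1: a Beltrami equation.* On $B_\sigma$, the field $W(z)=z\int_0^1tf(tz)\,dt$ satisfies $\nabla\cdot W=f$ and $|W(z)|\le Cm|z|$. Thus $a\nabla p+W=-\nabla^\perp v$ for some function $v$, which we normalise by $v(0)=0$. By (A.1) and Morrey's inequality, $F=p+iv$ is bounded by a constant. A direct computation gives
$$
2F_{\bar z}=(1-a)(\partial_1p+i\partial_2p)-W,\qquad 2F_z=(1+a)(\partial_1p-i\partial_2p)+\bar W .
$$
Hence $|F_{\bar z}|\le k|F_z|+|W|$, where $k=\max_{\lambda\le t\le\Lambda}|1-t|/(1+t)<1$. We may therefore write
$$
F_{\bar z}=\eta F_z+G,\qquad |\eta|\le k,\quad |G|\le Cm|z| .
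$$
Extend $\eta$ by zero, and let $\chi$, $K$, $R(\cdot)$ and $q_1$ be as in Appendix A.3.

*Step 2: holomorphic approximations.* Put $r_j=2^{-j}\sigma$. Let $\Phi_j$ solve $\partial_{\bar z}\Phi_j=\eta\,\partial_z\Phi_j+G1_{B_{r_j}}$ with $\Phi_j(0)=0$ and $\|\nabla\Phi_j\|_{q_1}\le Cmr_j^{1+2/q_1}$. Morrey's inequality gives $|\Phi_j|\le Cmr_j^2$ on $B_{r_j}$. The difference $F-\Phi_j$ solves the homogeneous equation there. Thus there is a holomorphic function $H_j$ on $\chi(B_{r_j})$ with
$$
|F-H_j\circ\chi|\le Cmr_j^2\quad\text{on }B_{r_j}. \tag{4}
$$
Put $\Delta_0=H_0$ and $\Delta_j=H_j-H_{j-1}$ for $j\geq1$, and let $M_j$ be the supremum of $|\Delta_j|$ on $\chi(B_{r_j})$. Then $M_0\le C$, and $M_j\le Cmr_j^2$ for $j\ge1$.

*Step 3: a polynomial approximation.* Let $T_j$ be the Taylor polynomial of $\Delta_j$ at zero of degree less than $N_0=\lceil4K\rceil$. We claim that, for $J\ge j$,
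$$
|\Delta_j-T_j|\le CM_j(r_J/r_j)^4\quad\text{on }\chi(B_{r_J}). \tag{5}
$$
By (A.3), $\Delta_j$ is holomorphic on the disc of radius $cR(r_j)$. If $R(r_J)\le cR(r_j)/2$, Cauchy's estimates bound the remainder by $CM_j(R(r_J)/R(r_j))^{N_0}$, and (A.3) gives (5). Otherwise $r_J$ is comparable to $r_j$, and both $\Delta_j$ and $T_j$ are bounded by $CM_j$ on $\chi(B_{r_J})$. This proves (5).

Choose $J$ with $16r\le r_J<32r$, and put $P=\sum_{j\le J}T_j$. Since $r_J\le\sigma^3$ and $m\ge\sigma$, (4) and (5) give
$$
|F-P\circ\chi|\le Cmr_J^2+C(r_J/\sigma)^4\le Cmr^2\quad\text{on }B_{16r}.
$$

*Step 4: conclusion.* By (A.3), $\chi(B_{r/2})$ contains a disc centred at zero and $\chi(B_{16r})$ is contained in one, with comparable radii. The oscillations of a polynomial of bounded degree on two such discs are comparable. Applying this to $\operatorname{Re}P$ gives
$$
\operatorname{osc}_{B_{16r}}p\le C\operatorname{osc}_{B_{r/2}}p+Cmr^2 .
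$$
Using (A.2) twice, we obtain
$$
\langle|\nabla p|^2\rangle_{B_{8r}}^{1/2}\le Cr^{-1}\operatorname{osc}_{B_{r/2}}p+Cmr\le C\langle|\nabla p|\rangle_{B_r}+Cmr .
$$
By (3), the last term is at most $C\langle|\nabla p|\rangle_{B_r}$. ∎

**Proposition 3.3.** *Under Assumption 1 there are $C$ and $\beta_*>0$ such that, for all $a\in\mathcal A$ and $t>0$,*
$$
\int_{\{|\nabla p|\le t\}}|f|\le Ct^{\beta_*}.
$$

*Proof.* We may assume that $t$ is small. Put $\sigma=t^{1/8}$ and $u=|\nabla p|$, and tile the plane by squares of side $\sigma^3/128$. Let $Q$ be a tile which meets $G_\sigma$. Lemma 3.2 applies, with $\sigma/2$ in place of $\sigma$, to the inscribed disc of every dyadic subsquare $Q'$ of $Q$. If $Q''$ denotes the dyadic parent of $Q'$, we obtain
$$
\langle u^2\rangle_{Q'}^{1/2}\le C\langle u\rangle_{Q'},\qquad \langle u\rangle_{Q''}\le C\langle u\rangle_{Q'} . \tag{6}
$$
Moreover, $\langle u\rangle_Q\ge c\sigma^4$ by (3).

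We now use the stopping argument for Muckenhoupt weights [12]. Select the maximal dyadic subsquares of $Q$ on which the mean of $u$ is at most $\frac12\langle u\rangle_Q$. By (6), the mean on each of them is at least $c_1\langle u\rangle_Q$, for some $c_1\in(0,1/2)$. Outside these squares, $u\ge\frac12\langle u\rangle_Q$ almost everywhere. The part of $Q$ outside them carries at least half of $\int_Qu$. By (6) and the Cauchy–Schwarz inequality, it has measure at least $c_2|Q|$.

Repeating the selection inside each selected square gives
$$
\big|\{x\in Q:u<c_1^j\langle u\rangle_Q\}\big|\le(1-c_2)^j|Q|,\qquad j\ge1 .
$$
Hence $|Q\cap\{u\le t\}|\le C(t/\sigma^4)^{c}|Q|=Ct^{c/2}|Q|$ for some $c>0$. We sum over $Q$ and add $\int_{D\setminus G_\sigma}|f|\le C_ft^{\alpha/8}$. ∎

### 3.2. The Oscillation of the Stream Function

In this section $f\in L^\infty(D)$ is arbitrary. We first count the hills and hollows of the pressure by applying an argument of Talenti [25] to each of them separately.

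For $h>0$, an *$h$-hill* of $p$ is a pair $(i,U)$, where $i\ge0$ is an integer, $U$ is a connected component of $\{p>ih\}$, and $\sup_Up>(i+1)h$.

**Lemma 3.4.** *Each of $p$ and $-p$ has at most $C/h$ $h$-hills.*

*Proof.* Let $(i,U)$ be a hill of $p$ and put $V(t)=|U\cap\{p>t\}|$. For $t>ih$ and $k>0$, the function $w=\min\{(p-t)_+,k\}1_U$ belongs to $H_0^1(D)$. Testing (1) with it gives $\|\nabla w\|_2^2\le CkV(t)$. The planar Sobolev inequality $\|w\|_2\le C\|\nabla w\|_1$ now yields
$$
k^2V(t+k)\le C\big(V(t)-V(t+k)\big)\|\nabla w\|_2^2\le Ck\,V(t)\big(V(t)-V(t+k)\big).
$$
Letting $k\to0$, we find $-V'(t)\ge c$ for almost every $t$ with $V(t)>0$. Since $V$ is monotone,
$$
\big|U\cap\{ih<p\le(i+1)h\}\big|\ge ch .
$$
These sets are disjoint for distinct hills. The same proof applies to $-p$. ∎

Now let $b\in\mathcal A$, let $\psi$ be given by (2), and put $g=|\nabla p_a-\nabla p_b|$. We have
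$$
\nabla^\perp\psi=(a-b)\nabla p+b\nabla(p_a-p_b). \tag{7}
$$
Taking the scalar product with $\nabla^\perp p$ removes the first term. Consequently,
$$
|\nabla\psi|\le\Lambda(|\nabla p|+g),\qquad|\nabla\psi\cdot\nabla p|\le\Lambda g|\nabla p| . \tag{8}
$$
By (A.1), $\|\nabla\psi\|_{q_0}\le C$, and hence $\operatorname{osc}_D\psi\le C$. Define
$$
\omega(h)=\sup\Big\{\int_E|f|\;:\;E\subset D,\ \int_E|\nabla p|^2\le h\Big\}.
$$

**Proposition 3.5.** *If $0<h\le1$ and $\|g\|_q\le h^2$, then*
$$
\operatorname{osc}_D\psi\le Ch^{\vartheta/2}+C\,\omega(Ch)^{1/q}.
$$

*Proof.* Put $\delta=\operatorname{osc}_D\psi$. We may assume that $\delta\ge C_0h^{\vartheta/2}$, where $C_0$ is a large constant. In particular, $\delta\ge C_0h^{1/2}$.

*Step 1: good intervals.* Divide $\psi(\bar D)$ into $N=\lceil C_1/h\rceil$ intervals of length $\delta/N$, which we take to be open.

For each hill $(i,U)$ of $p$ or $-p$, the set $\psi(U)$ is an interval, possibly a single point. Call one of our $N$ intervals *broken* if it contains an endpoint of such a set. By Lemma 3.4, we can fix $C_1$ so that at most $N/4$ intervals are broken.

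Call an interval $J$ *low* if $|p|\le3h$ on $\{\psi\in J\}$. Let $S$ be the union of the low intervals and put $T(t)=|S\cap(-\infty,t)|$. Then
$$
|\nabla(T\circ\psi)|\le|\nabla\psi|\,1_{\{|p|\le3h\}} .
$$
Testing (1) with the truncation of $p$ at $\pm3h$ gives $\int_{\{|p|\le3h\}}|\nabla p|^2\le Ch$. By (8), it follows that $\|\nabla(T\circ\psi)\|_2\le Ch^{1/2}$. Morrey's inequality and interpolation with the $L^{q_0}$-bound give
$$
|S|=\operatorname{osc}_D(T\circ\psi)\le C\|\nabla(T\circ\psi)\|_q\le Ch^{\vartheta/2}.
$$
For large $C_0$, at most $N/4$ intervals are therefore low. At least $N/2$ intervals are neither low nor broken, and we call these *good*.

*Step 2: a cap for each good interval.* Let $J$ be good, with midpoint $t_J$. After replacing $(p,f)$ by $(-p,-f)$ if necessary, which preserves (8), there is an integer $i\ge2$ with
$$
(i+1)h<\sup_{\{\psi\in J\}}p\le(i+2)h .
$$
Thus some hill $(i,U)$ meets $\{\psi\in J\}$. Since $J$ is not broken, $\psi(U)$ contains $J$. In particular there is a point $x_J$ with $\psi(x_J)=t_J$ and $p(x_J)>ih$.

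Put $L=8hN/\delta$, so that $c\le L\le C/\delta$. Define
$$
w=\big(p-(i-1)h-L|\psi-t_J|\big)_+\quad\text{on }\{\psi\in J\},
$$
and $w=0$ elsewhere. This function vanishes where $|\psi-t_J|\ge\frac38|J|$, and also near $\partial D$. Hence $w$ is continuous and belongs to $H^1_0(D)$. Moreover,
$$
h<w(x_J)\le\|w\|_\infty\le3h .
$$
We call $E_J=\{w>0\}$ the cap of $J$. Distinct intervals have disjoint caps.

*Step 3: the caps have little energy.* For $k\ge0$ we test (1) with $(w-k)_+$. On $\{w>k\}$ we have $\nabla w=\nabla p-L\operatorname{sign}(\psi-t_J)\nabla\psi$. The second inequality in (8) gives
$$
\lambda\int_{\{w>k\}}|\nabla p|^2\le3h\int_{\{w>k\}}|f|+\Lambda^2L\int_{\{w>k\}}g|\nabla p| .
$$
By Young's inequality,
$$
\int_{\{w>k\}}|\nabla p|^2\le C\int_{\{w>k\}}\big(h|f|+L^2g^2\big). \tag{9}
$$
Let $E$ be the union of all caps. Taking $k=0$ in (9) and summing, we obtain
$$
\int_E|\nabla p|^2\le Ch+CL^2h^4\le Ch . \tag{10}
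$$

*Step 4: the caps carry source.* By the first inequality in (8), $|\nabla w|\le CL(|\nabla p|+g)$ on $E_J$. Thus (9) implies
$$
\int_{\{w>k\}}|\nabla w|^2\le CL^2\int_{\{w>k\}}\big(h|f|+L^2g^2\big)\qquad\text{for all }k\ge0 .
$$
Since $f$ is bounded, (A.4) gives
$$
h^2\le\|w\|_\infty^2\le CL^2h\Big(\int_{E_J}|f|\Big)^{2/q}|E_J|^{1-2/q}+CL^4\|g\|_q^2 .
$$
The last term is at most $CC_0^{-4}h^2$, and it can be absorbed for large $C_0$. We divide by $h$, sum over the good intervals and use Hölder's inequality. The result is
$$
\frac{Nh}{2}\le CL^2\Big(\int_E|f|\Big)^{2/q}.
$$
Since $Nh\ge C_1$ and $L\le C/\delta$, this means that $\delta\le C(\int_E|f|)^{1/q}$. Together with (10), this proves the proposition. ∎

### 3.3. Proofs of the Uniqueness and Stability Theorems

Chebyshev's inequality gives, for every $t>0$,
$$
\omega(h)\le\int_{\{|\nabla p|\le t\}}|f|+\|f\|_\infty\,h\,t^{-2}. \tag{11}
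$$

*Proof of Theorem 2.1.* By (11) and Lemma 3.1, $\omega(h)\to0$ as $h\to0$. If $p_a=p_b$, then Proposition 3.5 applies for every $h$, so $\psi$ is constant. By (7), $(a-b)\nabla p_a=0$. Conversely, if $(a-b)\nabla p_a=0$, then $p_a$ solves (1) with coefficient $b$. The statement about $\{f\ne0\}$ is Lemma 3.1. ∎

*Proof of Theorem 2.2.* (i) Proposition 3.3 and (11), with $t=h^{1/4}$, bound $\omega(h)$ by a constant times a positive power of $h$. If $0<\|g\|_q\le1$, we apply Proposition 3.5 with $h=\|g\|_q^{1/2}$ and use $\|g\|_q\le C\|g\|_2^\vartheta$. If $\|g\|_q>1$, the claim follows from $\operatorname{osc}_D\psi\le C$. The case $g=0$ is Theorem 2.1.

(ii) Put $R=1+[a]_s+[b]_s$, $w=p_a-p_b$ and $e=\|w\|_2$. We may assume that $0<e<1$. Below, $\beta_1,\beta_2,\dots$ are positive exponents.

As in [10], we use the relative difference $z=(a/b-1)1_D$ in our test functions. It satisfies $[z]_s\le CR$. For $\varepsilon\le1$, its mollification $z_\varepsilon$ satisfies
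$$
\|z_\varepsilon\|_\infty\le C,\qquad\|\nabla z_\varepsilon\|_\infty\le C/\varepsilon,\qquad\|z-z_\varepsilon\|_1\le CR\varepsilon^s .
$$
Put $s'=s(1-2/q)$. By Hölder's inequality, replacing $z$ by $z_\varepsilon$ in an integral against a product of two functions bounded in $L^q$ costs at most $CR\varepsilon^{s'}$.

First, the equations for $p_a$ and $p_b$ give
$$
\int a|\nabla w|^2=-\int z\,b\nabla p_b\cdot\nabla w,\qquad
\int z_\varepsilon b\nabla p_b\cdot\nabla w=\int fz_\varepsilon w-\int w\,b\nabla p_b\cdot\nabla z_\varepsilon .
$$
Thus $\|g\|_2^2\le Ce/\varepsilon+CR\varepsilon^{s'}$. Choosing $\varepsilon=e^{1/2}$ and using (i), we obtain
$$
\|g\|_2+\operatorname{osc}_D\psi\le CRe^{\beta_1}.
$$

Second, normalise $\psi$ by $\min\psi=0$. Since $\nabla^\perp(z_\varepsilon\psi)$ is divergence free and $p\in H^1_0(D)$,
$$
\Big|\int z_\varepsilon\nabla^\perp\psi\cdot\nabla p\Big|=\Big|\int\psi\,\nabla^\perp z_\varepsilon\cdot\nabla p\Big|\le\frac{C}{\varepsilon}\operatorname{osc}_D\psi .
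$$
We insert (7) and use $z(a-b)=(a-b)^2/b$. With $\varepsilon=e^{\beta_1/2}$, this gives
$$
\int(a-b)^2|\nabla p|^2\le\frac{C}{\varepsilon}\operatorname{osc}_D\psi+C\|g\|_2+CR\varepsilon^{s'}\le CRe^{\beta_2}.
$$
By (7), this yields the bound for the flux. Finally, Proposition 3.3 gives
$$
\int|f|\,|a-b|\le Ct^{\beta_*}+Ct^{-1}\|(a-b)\nabla p\|_2 ,
$$
and we take $t=e^{\beta_2/4}$. ∎

## 4. Posterior Consistency for the Elliptic Inverse Problem

In this section multiplicative constants may also depend on the prior, the truth and the constant in the design condition. The exponents $\beta$ and $\gamma$ do not.

### 4.1. From Regression to the Coefficient

Write $p^\dagger=p_{a^\dagger}$. Let $\|\cdot\|_n$ be the $L^2$-norm in the small noise limit, and let $\|w\|_n^2=n^{-1}\sum_iw(x_i)^2$ in the large data limit. In both cases,
$$
\|w\|_n\le C\|w\|_\infty,\qquad\|w\|_{L^2}\le C\|w\|_n+Cn^{-\gamma/2}\|w\|_{C^\gamma}. \tag{12}
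$$
For pointwise data, the second bound follows by summing over the Voronoi cells of the design, which have diameter at most $Cn^{-1/2}$.

For data generated by $a^\dagger$, the posterior is proportional to $e^{\ell_n(a)}\mu_0(da)$, where
$$
\ell_n(a)=\sqrt n\,W_n(p_a-p^\dagger)-\frac n2\|p_a-p^\dagger\|_n^2 .
$$
Here $W_n$ is the isonormal Gaussian process for $\|\cdot\|_n$. The following lemma is an instance of the standard testing argument [14].

**Lemma 4.1.** *Suppose that $nr_n^2\to\infty$ and that $\mu_0(\|p_a-p^\dagger\|_n\le r_n)\ge e^{-nr_n^2}$ for large $n$. Put $t_n=\max\{r_n,n^{-\gamma/(2\gamma+2)}\}$. Then the following hold in probability.*

*(a) If $\mu_0(A_n)\le e^{-3nr_n^2}$, then $\mu^{y_n}(A_n)\to0$.*

*(b) $\mu^{y_n}(\|p_a-p^\dagger\|_{L^2}>Ct_n)\to0$, with $C$ independent of the sequence $r_n$.*

*Proof.* Apply Jensen's inequality to the prior conditioned on $\{\|p_a-p^\dagger\|_n\le r_n\}$. This gives
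$$
\log\int e^{\ell_n}d\mu_0\ge-\tfrac32nr_n^2+Z_n,
$$
where $Z_n$ is centred Gaussian with variance at most $nr_n^2$. Hence the normalising constant is at least $e^{-2nr_n^2}$ with probability tending to one. Since $\mathbb Ee^{\ell_n(a)}=1$, Markov's inequality proves (a).

For (b), put $t=Mt_n$ with $M\ge10$. By (A.1), the pressures lie in a ball of $C^\gamma(\bar D)$. Such a ball has uniform metric entropy at most $Ct^{-2/\gamma}$ at scale $t$. For large $M$, we can therefore cover $\{p_a:\|p_a-p^\dagger\|_n>t\}$ by at most $e^{nt^2/64}$ balls of $\|\cdot\|_n$-radius $t/2$, with centres $p_j$ in this set.

Put $v_j=(p_j-p^\dagger)/\|p_j-p^\dagger\|_n$. The event
$$
\Omega_n=\{W_n(v_j)\le\sqrt n\,t/4\text{ for all }j\}
$$
has probability at least $1-e^{-nt^2/64}$. If $p_a$ lies in the $j$-th ball, then under the measure $e^{\ell_n(a)}d\mathbb P$ the variable $W_n(v_j)$ has variance one and mean at least $\sqrt n\,t/2$. Thus $\mathbb E[e^{\ell_n(a)}1_{\Omega_n}]\le e^{-nt^2/32}$. Integrating over $a$ and using the lower bound on the normalising constant gives $\mu^{y_n}(\|p_a-p^\dagger\|_n>t)\to0$. We conclude by (12). ∎

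*Proof of Theorem 2.3.* (i) By lower semicontinuity, $[a^\dagger]_s\le R$. By (A.1), Lemma 4.1 applies with every constant sequence $r_n=r>0$. Theorem 2.2(ii) transfers its conclusion to the coefficient.

(ii) By (A.1) and the small ball bound, Lemma 4.1 applies with $r_n=Mn^{-\gamma/(2\gamma+\rho)}$ for large $M$. By part (a) and the tail bound, the posterior concentrates on $\{[a]_s\le R_n\}$, where $R_n=C(nr_n^2)^{1/\tau}$. For the priors in (i), we take $R_n=R$ instead. Part (b) and Theorem 2.2(ii) then give the rate $R_nt_n^\beta\le Cn^{-\kappa}$.

(iii) We follow Doob [13]. Realise $y_n$ as the mean of the first $n$ of a sequence of independent observations $p_a+\xi_i$. This mean is a sufficient statistic, and the whole sequence determines $p_a$. By Theorem 2.1, the continuous map $a\mapsto p_a$ is injective on the Polish space $\mathcal A$, so its inverse is Borel measurable. Martingale convergence gives, for every Borel set $A$,
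$$
\mu^{y_n}(A)\to1_A(a^\dagger)\quad\text{almost surely, for }\mu_0\text{-almost every }a^\dagger . \tag{13}
$$
Applying this to a countable base of the topology proves consistency.

For the rate, partition $\mathcal A$ into $N_j\le\exp(C2^{2j/\gamma})$ Borel cells on which $p_a$ varies by at most $2^{-j}$ in the uniform norm. The cells of prior mass less than $2^{-j}/N_j$ have total mass at most $2^{-j}$. By the Borel–Cantelli lemma, almost every $a^\dagger$ satisfies
$$
\mu_0(\|p_a-p^\dagger\|_\infty\le r)\ge\exp(-Cr^{-2/\gamma})\quad\text{for small }r .
$$
Thus Lemma 4.1 applies with $r_n=Mn^{-\gamma/(2\gamma+2)}$. We combine it with Theorem 2.2(ii) and with (13) for the sets $\{[a]_s\le R\}$, $R\in\mathbb N$. ∎

### 4.2. Level Set Priors

Fix values $a_0,\dots,a_m\in[\lambda,\Lambda]$ and thresholds $-\infty=c_0<c_1<\dots<c_{m+1}=\infty$. For a continuous function $\theta$, let $a(\theta)$ equal $a_j$ where $c_j\le\theta<c_{j+1}$. The level set prior [19] is the law of $a(\theta)$, where $\theta$ is a Gaussian field. We take $\theta$ to be a Whittle–Matérn field of smoothness $\nu$ (see Appendix A.5).

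**Theorem 4.2.** *Let $f$ be as in Theorem 2.3.*

*(i) There is $\nu_0$, depending only on $D,f,\lambda,\Lambda$, with the following property. Let $\nu\ge\nu_0$, and let $\theta^\dagger\in H^{\nu+1}(\mathbb R^2)$ have non-vanishing gradient at the points of $\bar D$ where it equals a threshold. Then the posterior is consistent at $a(\theta^\dagger)$ with an algebraic rate, in both limits.*

*(ii) For every $\nu>0$, the posterior is consistent with an algebraic rate at $\mu_0$-almost every truth in the small noise limit.*

*Proof.* (i) We verify the hypotheses of Theorem 2.3(ii) with $s=1/3$, $\tau=1$ and $\rho=2/\nu$. Since $s$ and $\tau$ do not depend on $\nu$, the exponent $\kappa$ is then positive for large $\nu$. Let $\nu\ge2$, and fix a closed square $Q\supset\bar D$.

*Small balls.* The condition on $\theta^\dagger$ gives $|\{x\in D:|\theta^\dagger-c_j|\le t\}|\le Ct$. Hence $[a(\theta^\dagger)]_{1/3}<\infty$, and
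$$
\|a(\theta)-a(\theta^\dagger)\|_{L^1}\le C\|\theta-\theta^\dagger\|_{L^\infty(Q)} .
$$
The small ball bound follows from (A.5).

*Time spent near a threshold.* We use the moment method for Gaussian local times [23]. Put $Y_j=\int_Q|\theta-c_j|^{-1/\nu}dx$ for $1\le j\le m$.

Suppose that $x\in Q$ has distance $r$ from $\{x_1,\dots,x_i\}\subset Q$. Take a bump $\phi$ supported in $B_r(x)$ with $\phi(x)=1$ and $\|\phi\|_{H^{\nu+1}}\le Cr^{-\nu}$. For any real numbers $b_l$, the reproducing property gives
$$
1=\Big|\phi(x)-\sum_lb_l\phi(x_l)\Big|\le Cr^{-\nu}\operatorname{Var}\Big(\theta(x)-\sum_lb_l\theta(x_l)\Big)^{1/2}.
$$
Thus, given $\theta(x_1),\dots,\theta(x_i)$, the variable $\theta(x)$ is Gaussian with standard deviation at least $cr^\nu$. The conditional expectation of $|\theta(x)-c_j|^{-1/\nu}$ is therefore at most $C/r$. Moreover,
$$
\int_Q\operatorname{dist}(x,\{x_1,\dots,x_i\})^{-1}dx\le C\sqrt i .
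$$
Successive conditioning gives $\mathbb EY_j^l\le C^l\sqrt{l!}$ for all $l$. Hence $Y=\sum_jY_j$ has a Gaussian tail.

*Regularity.* Put $k=\lceil\nu\rceil-1\ge\nu/2$ and $X=\|\theta\|_{C^k(Q)}$. By Fernique's theorem, $X$ has a Gaussian tail.

Divide $Q$ into squares of side $r\le1$. On each square replace $\theta$ by a Taylor polynomial of degree $k-1$, and call the result $\tilde\theta$. Then $a(\theta)$ and $a(\tilde\theta)$ differ only where $\theta$ is within $CXr^k$ of a threshold. This set has measure at most
$$
CY(Xr^k)^{1/\nu}\le CY(1+X)r^{1/2}.
$$
Along each line parallel to an axis, $a(\tilde\theta)$ has at most $C/r$ jumps in $Q$. Consequently, for $a=a(\theta)1_D$ and $|y|\le1$,
$$
\|a(\cdot+y)-a\|_{L^1}\le C|y|/r+CY(1+X)r^{1/2}.
$$
Taking $r$ comparable to $|y|^{2/3}$ gives $[a]_{1/3}\le C(1+X^2+Y^2)$. This proves the tail bound with $\tau=1$.

(ii) Fix $0<\alpha'<\min\{\nu,1\}$. Almost surely, $\theta\in C^{\alpha'}(Q)$. Also $\int_Q|\theta-c_j|^{-1/2}<\infty$ almost surely, because this integral has finite mean. If $x,x+y\in D$ and $a(\theta)$ takes different values at these points, then $\theta(x)$ is within $\|\theta\|_{C^{\alpha'}}|y|^{\alpha'}$ of a threshold. Hence $[a(\theta)]_{\alpha'/2}<\infty$ almost surely, and Theorem 2.3(iii) applies. ∎

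### 4.3. Example of Posterior Inconsistency

Some control of the regularity is needed in Theorem 2.2(ii) and in Theorem 2.3(i) and (ii).

**Example.** Let $D$ be the unit disc, $f=1$ and $a^\dagger=1$. For radial $a$,
$$
p_a(x)=\int_{|x|}^1\frac{r}{2a(r)}\,dr .
$$
Define $a_k$ by $1/a_k(r)=1+\frac12\operatorname{sign}\sin(2\pi kr)$. Then $\|p_{a_k}-p^\dagger\|_\infty\le C/k$, whereas $|a_k-a^\dagger|\ge1/3$ almost everywhere. Thus there is no modulus of stability for $L^2$-data on all of $\mathcal A$.

Now put $b_k=1+1/k$ and consider, in the small noise limit, the prior
$$
\mu_0\propto\sum_{k\ge1}\big(k^{-2}\delta_{a_k}+e^{-k}\delta_{b_k}\big).
$$
It satisfies the small ball bound at $a^\dagger$ with $\rho=1$. For $k=\lceil\sqrt n\rceil$, the variable $\ell_n(a_k)$ is bounded in probability. This atom therefore has unnormalised posterior mass of order $1/n$.

Since $p_{b_k}-p^\dagger=-p^\dagger/(k+1)$, there is a single standard Gaussian variable $Z$ such that $\ell_n(b_k)\le Z^2-cn/k^2$ for all $k$. The atoms $b_k$ therefore have total unnormalised mass at most $Ce^{Z^2-cn^{1/3}}$. Hence the posterior concentrates on the $a_k$, and it is inconsistent.

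## 5. Concluding Remarks

In the plane, one pressure field determines a bounded measurable diffusion coefficient wherever there is flow, and the flux is stable without any smoothness. This extends the route from stability to posterior consistency to media with unknown interfaces. For sources which vanish on part of $D$, the proofs of Theorem 2.3(i) and (ii) still apply, with the left-hand side of Theorem 2.2(ii) as the loss.

The results have three limitations. The stream function and the quasiconformal coordinates are planar tools, and we claim nothing in higher dimensions. Our exponents depend on the contrast $\Lambda/\lambda$, and we have not tried to make them sharp. Finally, for rough level set priors we obtain consistency only at almost every truth, and we do not know whether the condition $\nu\ge\nu_0$ in Theorem 4.2(i) can be removed.

## Appendix A. Review of Technical Tools

### A.1. Higher Integrability

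Meyers' theorem holds on Lipschitz domains [17]. It gives $q_0>2$, depending only on $D,\lambda,\Lambda$, such that for $2\le r\le q_0$ the solution $u\in H^1_0(D)$ of $-\nabla\cdot(a\nabla u)=F$ satisfies $\|\nabla u\|_r\le C\|F\|_{W^{-1,r}}$.

We fix $q\in(2,q_0)$ and $\vartheta\in(0,1)$ with $\|u\|_q\le\|u\|_2^\vartheta\|u\|_{q_0}^{1-\vartheta}$, and we put $\gamma=\min\{1-2/q,\ 1/q-1/q_0\}$. Morrey's embedding $W^{1,q}(D)\subset C^{1-2/q}(\bar D)$ gives
$$
\|\nabla p_a\|_{q_0}+\|p_a\|_{C^\gamma}\le C,\qquad\|p_a-p_b\|_\infty\le C\|(a-b)\nabla p_b\|_q\le C\|a-b\|_1^\gamma . \tag{A.1}
$$

### A.2. Local Estimates

Let $B_{2r}\subset D$, $\bar p=\langle p\rangle_{B_{2r}}$ and $M=\|f\|_{L^\infty(B_{2r})}$. Caccioppoli's inequality, local boundedness [15, Theorem 8.17] and the planar Sobolev–Poincaré inequality give
$$
\begin{aligned}
\langle|\nabla p|^2\rangle_{B_r}^{1/2}+r^{-1}\operatorname{osc}_{B_r}p&\le Cr^{-1}\langle|p-\bar p|^2\rangle_{B_{2r}}^{1/2}+CMr\\
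&\le C\langle|\nabla p|\rangle_{B_{2r}}+CMr .
\end{aligned} \tag{A.2}
$$

### A.3. The Beltrami Equation

The following facts can be found in [5, Chapters 3 and 5]. Let $\eta$ be measurable and compactly supported, with $|\eta|\le k<1$, and put $K=(1+k)/(1-k)$.

There is a $K$-quasiconformal homeomorphism $\chi$ of $\mathbb C$ with $\chi_{\bar z}=\eta\chi_z$ and $\chi(0)=0$. Every $W^{1,2}_{\rm loc}$ solution of this equation on an open set has the form $H\circ\chi$ with $H$ holomorphic. With $R(r)=\max_{|z|\le r}|\chi(z)|$, we have for $r\le r'$
$$
B_{cR(r)}\subset\chi(B_r),\qquad c(r/r')^K\le R(r)/R(r')\le C(r/r')^{1/K}. \tag{A.3}
$$
There is also $q_1>2$ such that, for compactly supported $G\in L^{q_1}$, the equation $\Phi_{\bar z}=\eta\Phi_z+G$ has a solution with $\|\nabla\Phi\|_{q_1}\le C\|G\|_{q_1}$. All constants depend only on $k$.

### A.4. Stampacchia's Bound

Let $0\le w\in H_0^1(D)$ and $E_k=\{w>k\}$. Suppose that $\int_{E_k}|\nabla w|^2\le\int_{E_k}G$ for all $k\ge0$, where $0\le G\in L^{q/2}$. Then
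$$
\|w\|_\infty^2\le C\|G\|_{L^{q/2}(E_0)}|E_0|^{1-2/q}. \tag{A.4}
$$
Indeed, the inequality $\|u\|_2\le C\|\nabla u\|_1$ applied to $(w-k)_+$ gives
$$
(l-k)^2|E_l|\le C\|G\|_{L^{q/2}(E_0)}|E_k|^{2-2/q}\qquad\text{for }l>k .
$$
Since $2-2/q>1$, the iteration lemma [20, Chapter II, Lemma B.1] yields (A.4).

### A.5. Whittle–Matérn Fields

A Whittle–Matérn field of smoothness $\nu>0$ on $\mathbb R^2$ is a centred stationary Gaussian field with spectral density proportional to $(\ell^{-2}+|\xi|^2)^{-\nu-1}$, for some $\ell>0$. Its Cameron–Martin space is $H^{\nu+1}(\mathbb R^2)$, and its samples are locally in $C^{\nu'}$ for all $\nu'<\nu$. By [26, Lemma 3] and the Cameron–Martin theorem, for every square $Q$, every $\theta^\dagger\in H^{\nu+1}(\mathbb R^2)$ and small $\epsilon$,
$$
\mathbb P\big(\|\theta-\theta^\dagger\|_{L^\infty(Q)}\le\epsilon\big)\ge\exp(-C\epsilon^{-2/\nu}). \tag{A.5}
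$$

## References

[1] B. M. Afkham, K. Knudsen, A. K. Rasmussen and T. Tarvainen. A Bayesian approach for consistent reconstruction of inclusions. *Inverse Problems* 40, 2024.

[2] S. Agapiou and S. Wang. Laplace priors and spatial inhomogeneity in Bayesian inverse problems. *Bernoulli* 30:878–910, 2024.

[3] G. Alberti, S. Bianchini and G. Crippa. A uniqueness result for the continuity equation in two dimensions. *J. Eur. Math. Soc.* 16:201–234, 2014.

[4] G. Alessandrini. An identification problem for an elliptic equation in two variables. *Ann. Mat. Pura Appl.* 145:265–295, 1986.

[5] K. Astala, T. Iwaniec and G. Martin. *Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane*. Princeton University Press, 2009.

[6] K. Astala and L. Päivärinta. Calderón's inverse conductivity problem in the plane. *Ann. of Math.* 163:265–299, 2006.

[7] M. Bachmayr and V. K. Nguyen. Identifiability of diffusion coefficients for source terms of non-uniform sign. *Inverse Probl. Imaging* 13, 2019.

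[8] L. Bers. Local behavior of solutions of general linear elliptic equations. *Comm. Pure Appl. Math.* 8:473–496, 1955.

[9] S. Bianchini and N. A. Gusev. Steady nearly incompressible vector fields in two-dimension: chain rule and renormalization. *Arch. Ration. Mech. Anal.* 222, 2016.

[10] A. Bonito, A. Cohen, R. DeVore, G. Petrova and G. Welper. Diffusion coefficients estimation for elliptic partial differential equations. *SIAM J. Math. Anal.* 49:1570–1592, 2017.

[11] A. Clop, D. Faraco and A. Ruiz. Stability of Calderón's inverse conductivity problem in the plane for discontinuous conductivities. *Inverse Probl. Imaging* 4:49–91, 2010.

[12] R. Coifman and C. Fefferman. Weighted norm inequalities for maximal functions and singular integrals. *Studia Math.* 51:241–250, 1974.

[13] J. L. Doob. Application of the theory of martingales. In *Le calcul des probabilités et ses applications*, 23–27, 1949.

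[14] S. Ghosal and A. van der Vaart. *Fundamentals of Nonparametric Bayesian Inference*. Cambridge University Press, 2017.

[15] D. Gilbarg and N. S. Trudinger. *Elliptic Partial Differential Equations of Second Order*. Springer, 2001.

[16] M. Giordano and R. Nickl. Consistency of Bayesian inference with Gaussian process priors in an elliptic inverse problem. *Inverse Problems* 36:085001, 2020.

[17] K. Gröger. A $W^{1,p}$-estimate for solutions to mixed boundary value problems for second order elliptic differential equations. *Math. Ann.* 283:679–687, 1989.

[18] M. A. Iglesias, K. Lin and A. M. Stuart. Well-posed Bayesian geometric inverse problems arising in subsurface flow. *Inverse Problems* 30:114001, 2014.

[19] M. A. Iglesias, Y. Lu and A. M. Stuart. A Bayesian level set method for geometric inverse problems. *Interfaces Free Bound.* 18:181–217, 2016.

[20] D. Kinderlehrer and G. Stampacchia. *An Introduction to Variational Inequalities and Their Applications*. Academic Press, 1980.

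[21] R. V. Kohn and B. D. Lowe. A variational method for parameter identification. *RAIRO Modél. Math. Anal. Numér.* 22:119–158, 1988.

[22] R. Nickl, S. van de Geer and S. Wang. Convergence rates for penalized least squares estimators in PDE constrained regression problems. *SIAM/ASA J. Uncertain. Quantif.* 8, 2020.

[23] L. D. Pitt. Local times for Gaussian vector fields. *Indiana Univ. Math. J.* 27:309–330, 1978.

[24] G. R. Richter. An inverse problem for the steady state diffusion equation. *SIAM J. Appl. Math.* 41:210–221, 1981.

[25] G. Talenti. Elliptic equations and rearrangements. *Ann. Scuola Norm. Sup. Pisa* 3:697–718, 1976.

[26] A. van der Vaart and H. van Zanten. Information rates of nonparametric Gaussian process methods. *J. Mach. Learn. Res.* 12:2095–2119, 2011.

[27] S. J. Vollmer. Posterior consistency for Bayesian inverse problems through stability and regression results. *Inverse Problems* 29:125011, 2013.

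[28] S. Wang. Global polynomial-time estimation in statistical nonlinear inverse problems via generalized stability. arXiv:2601.09007, 2026.
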